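\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Imin}{I_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the level sets of the density of a free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the distribution of the values of the density of the free multiplicative convolution of two arbitrary probability measures, on the unit circle and on the positive half line. When one factor is a free multiplicative analogue of the normal distribution, the result removes the implicit functions from Zhong's density formula: the mass above any level equals the mass above the same level of one explicit Poisson integral of the other factor. As applications, for every free multiplicative L\'evy process and every initial distribution, we show that the length of the set where the density is positive is concave in time, and we prove a rearrangement inequality. Finally, we determine all the processes for which symmetric decreasing initial distributions are extremal, and all those for which concentration is a convex function of the initial distribution.
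\end{abstract}

\maketitle

\section{Introduction}
The free multiplicative convolution $\mu\boxtimes\nu$ is defined for probability measures on the unit circle $\T$, and also for probability measures on $\R^+=[0,+\infty)$. In each setting one semigroup plays the part of the normal distributions. On $\T$ it consists of the measures $\lambda_t$ with $\Sigma$-transform $\exp(\frac t2\frac{1+z}{1-z})$, and on $\R^+$ of the measures $\sigma_t$ with $\Sigma$-transform $\exp(\frac t2\frac{1+z}{z-1})$. Thus $\mu\boxtimes\lambda_t$ and $\mu\boxtimes\sigma_t$ are the laws of free multiplicative Brownian motions started from $\mu$.

Biane found the densities of $\lambda_t$ and $\sigma_t$ in \cite{BiJFA}, and he treated the additive Brownian motion with an arbitrary initial distribution in \cite{Bi97}. Zhong \cite{Z} did the same for the two multiplicative Brownian motions. He gave a parametric formula for the density, bounded the density, and showed that the number of components of the support cannot grow with $t$. The parametric description was extended to infinitely divisible second factors by Bercovici, Wang and Zhong \cite{BWZ}, building on \cite{HZ}. Belinschi, Bercovici and Ho \cite{BBH22,BBH24} studied the regularity and the support for arbitrary pairs. Unimodality was investigated by Hasebe and Ueda \cite{HU} and by Hasebe, Ueda and Wang \cite{HUW}.

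Let $P_y$ be the Poisson kernel of radius $e^{-y}$, and let $p_t$ be the density of $\mu\boxtimes\lambda_t$ with respect to arc length. Zhong's formula \cite[Theorem 3.8]{Z} reads
\begin{equation}\label{eq:zhong}
 p_t(\Psi_t(x))=\frac{y_t(x)}{\pi t},\qquad y_t(x)=\inf\{y>0:\pi t\,(P_y*\mu)(x)<y\},
\end{equation}
where $\Psi_t$ is a homeomorphism of the circle built from $y_t$ and $\mu$. Both $y_t$ and $\Psi_t$ depend on $\mu$ in an implicit and nonlinear way. We prove that, nevertheless,
\begin{equation}\label{eq:closed}
 \int (p_t-c)_+\,dx=\int (P_{\pi tc}*\mu-c)_+\,dx\qquad\text{for all }c>0.
\end{equation}
This determines the distribution of the values of $p_t$. It gives closed expressions for the $L^q$ norms of $p_t$, for the length of $\{p_t>0\}$, and for the total variation distance to the Haar measure. The identity \eqref{eq:closed} is a special case of Theorem \ref{thm:pair}, which holds for $\mu\boxtimes\nu$ with no assumption on either factor.

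These formulas yield sharp forms of the regularity results of \cite{Z}. Denote by $\mu^*$ the symmetric decreasing rearrangement of $\mu$, and by $E^*$ the centered arc with the same length as a Borel set $E$. We show that
\begin{equation}\label{eq:riesz}
 (\mu\boxtimes\lambda_t)(E)\le(\mu^*\boxtimes\lambda_t)(E^*)\le\lambda_t(E^*).
\end{equation}
The inequality between the outer terms contains the bound of \cite[Proposition 3.10]{Z}, and it can be deduced from subordination, like the $L^q$ estimates in \cite{V93}. The new point is the first inequality. It is optimal for every prescribed distribution of values of the initial density, and the $L^q$ inequalities which it implies for $1<q<\infty$ are strict unless $\mu$ is a rotation of $\mu^*$.

We then ask how much of this is special to Brownian motion. Let $(\nu_t)$ be any free multiplicative L\'evy process, with L\'evy--Khintchine measure $\tau$. The mass of $\mu\boxtimes\nu_t$ above a level is always convex in $t$, and the length of the set where the density is positive is always concave in $t$ (Corollary \ref{cor:time}). A rearrangement inequality also holds for every process, provided that the process is symmetrized along with $\mu$ (Theorem \ref{thm:rearr}). It holds with the process left unchanged if and only if $\tau$ is symmetric unimodal. The mass above a level is convex in $\mu$ if and only if $\tau$ is a combination of the point mass at $1$ and the Haar measure (Theorem \ref{thm:class}). These two classifications concern semigroups; we do not characterize the individual measures $\nu$ with the same properties.

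The positive half line is treated in the logarithmic variable. There \eqref{eq:closed} holds for $\mu\boxtimes\sigma_t$ with the Poisson kernel of a strip, the other results have analogues, and convexity in the initial distribution characterizes Brownian motion.

Our method combines the fixed point description of subordination, due to Belinschi and Bercovici \cite{BB07}, with the Nevanlinna counting function. The use of counting functions and of the star function to estimate conjugate functions comes from Baernstein \cite{Ba74,Ba78}; see also Ess\'en, Shea and Stanton \cite{ES,ESS}. A symmetrization of classical L\'evy processes, different from ours, was studied in \cite{BM}.

Section 2 collects the facts that we need about free convolution and rearrangements. Section 3 deals with $\T$, and Section 4 with $\R^+$.

\section{Preliminaries}
We use the same letters in the two settings, so that most arguments apply to both. Points of the upper half plane $\Cp$ are written $w=b+ia$. In both settings
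\[
 \psi_\mu(z)=\int\frac{\xi z}{1-\xi z}\,d\mu(\xi),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad \Sigma_\mu(z)=\frac{\eta_\mu^{-1}(z)}{z},
\]
the last one wherever it is defined.

\subsection{Measures on $\T$}
The function $q_\mu(z)=\eta_\mu(z)/z$ is analytic and bounded by $1$ in the unit disc $\D$.

\begin{thm}[{\cite{Bi98,BB07}; see \cite[Theorem 2.2]{BBH22}}]\label{thm:subT}
For all probability measures $\mu,\nu$ on $\T$ there are analytic maps $\omega_1,\omega_2:\D\to\D$ such that
\[
 \omega_1=z\,q_\nu\circ\omega_2,\qquad \omega_2=z\,q_\mu\circ\omega_1,\qquad
 \eta_{\mu\boxtimes\nu}=\eta_\mu\circ\omega_1=\eta_\nu\circ\omega_2 .
\]
\end{thm}

We identify $\T$ with $X=\R/2\pi\mathbb Z$ by $\xi=e^{-is}$, and $\D\setminus\{0\}$ with $S=\{x+iy:x\in X,\ y>0\}$ by $z=e^{i\zeta}$. Put $k(\zeta)=-\frac12\cot\frac\zeta2$ and
\[
 W_\mu(\zeta)=\int_X k(\zeta-s)\,d\mu(s)=\frac i2\,\frac{1+\eta_\mu(z)}{1-\eta_\mu(z)}.
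\]
Then
\begin{equation}\label{eq:poisson}
 \Im W_\mu(x+iy)=\pi(P_y*\mu)(x),
\end{equation}
where $P_y(x)=\frac1{2\pi}\frac{\sinh y}{\cosh y-\cos x}$. The function $k$ maps $S$ conformally onto $\HH=\Cp\setminus\{i/2\}$, and we set
\[
 h(w)=\Im k^{-1}(w)=\log\left|\frac{w+i/2}{w-i/2}\right| .
\]

By a \emph{process} on $\T$ we mean a semigroup $(\nu_t)_{t\ge0}$ with $\Sigma_{\nu_t}=e^{t\Theta}$, where
\[
 \Theta(z)=i\gamma+\frac12\int_\T\frac{1+\xi z}{1-\xi z}\,d\tau(\xi),
\]
$\gamma\in\R$, and $\tau$ is a finite positive measure. Every $\boxtimes$-infinitely divisible measure, except the Haar measure, belongs to a process. The function $\eta_{\nu_t}$ maps $\D$ conformally onto $\{z\in\D:|ze^{t\Theta(z)}|<1\}$, with inverse $ze^{t\Theta(z)}$; see \cite{BV92,BB05}. Set $D(w)=\Re\Theta\big(\frac{w-i/2}{w+i/2}\big)$. In our coordinates the preceding fact reads:
\begin{equation}\label{eq:levy}
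 \begin{gathered}
 W_{\nu_t}(\zeta)=w\in\HH\text{ has a solution if and only if }h(w)>tD(w);\\
 \text{the solution is unique, and }\Im\zeta=h(w)-tD(w).
 \end{gathered}
\end{equation}
We have $D(k(\zeta))=\int\Im k(\zeta-s)\,d\tau(s)$. The identity $k(\zeta-s)+k(s)=k'(s)/(k(s)-k(\zeta))$ therefore gives
\begin{equation}\label{eq:D}
 D(b+ia)=\alpha a+\int_\R\frac{a\,d\Pi(\beta)}{(b-\beta)^2+a^2},
\end{equation}
where $\alpha$ is the mass of $\tau$ at the origin of $X$, and $\Pi$ is the image under $k$ of the measure $k'(s)\,d\tau(s)$ on $X\setminus\{0\}$. Every nonnegative harmonic function on $\Cp$ arises in this way, and it determines the process up to a drift. For $\lambda_t$ we have $D(w)=\Im w$.

\subsection{Measures on $\R^+$}
All measures on $\R^+$ are assumed not to be concentrated at $0$. We identify $(0,+\infty)$ with $X=\R$ by $\xi=e^{-s}$, and $\Cp$ with $S=\{x+iy:0<y<\pi\}$ by $z=e^\zeta$. Put $k(\zeta)=-\frac12\coth\frac\zeta2$ and
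\[
 W_\mu(\zeta)=\frac12\,\frac{1+\eta_\mu(z)}{1-\eta_\mu(z)}=\frac12\mu(\{\xi=0\})+\int_Xk(\zeta-s)\,d\mu(s).
\]
Now \eqref{eq:poisson} holds with $P_y(x)=\frac1{2\pi}\frac{\sin y}{\cosh x-\cos y}$, a kernel of mass $1-y/\pi$. We set $P_y=0$ for $y\ge\pi$. The function $k$ maps $S$ conformally onto $\HH=\Cp$, and
\[
 h(w)=\Im k^{-1}(w)=\arg\frac{w-1/2}{w+1/2}.
\]
Let $\theta_\mu=k^{-1}\circ W_\mu$, that is, $\theta_\mu(\zeta)=\log\eta_\mu(e^\zeta)$. The following facts can be found in \cite[Section 2]{BWZ}, written in the variable $z$.

\begin{thm}[\cite{BB05,BB07,Bi98}]\label{thm:subR}
We have $\Im\theta_\mu(\zeta)>\Im\zeta$ on $S$, unless $\mu$ is a point mass, in which case $\theta_\mu(\zeta)-\zeta$ is a real constant. For all $\mu,\nu$ there are analytic maps $\omega_1,\omega_2:S\to S$ such that
\[
 \theta_{\mu\boxtimes\nu}(\zeta)=\theta_\mu(\omega_1(\zeta))=\theta_\nu(\omega_2(\zeta))=\omega_1(\zeta)+\omega_2(\zeta)-\zeta .
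\]
\end{thm}

A \emph{process} on $\R^+$ is a semigroup with $\Sigma_{\nu_t}=e^{t\Theta}$, where
\[
 \Theta(z)=\gamma-\kappa z+\frac{\kappa'}z+\int_{(0,\infty)}\frac{1+rz}{z-r}\,d\varrho(r),
\]
$\gamma\in\R$, $\kappa,\kappa'\ge0$, and $\varrho$ is a finite positive measure. This covers all $\boxtimes$-infinitely divisible measures \cite{BV93}. The function $\eta_{\nu_t}$ maps $\Cp$ conformally onto $\{z\in\Cp:\arg z+t\Im\Theta(z)>0\}$, with inverse $ze^{t\Theta(z)}$; see \cite{HZ} and \cite[Section 2]{BWZ}. Hence \eqref{eq:levy} holds with $D(w)=-\Im\Theta\big(\frac{w-1/2}{w+1/2}\big)$.

Let $\tau$ be the image of $(r+r^{-1})\,d\varrho(r)$ under $s=\log r$. Then \eqref{eq:D} holds as before, except that $\Pi$ has additional atoms $\kappa$ at $-\frac12$ and $\kappa'$ at $\frac12$. The functions \eqref{eq:D} which occur are exactly those with $\Pi((-\frac12,\frac12))=0$. For $\sigma_t$ we again have $D(w)=\Im w$.

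\subsection{Rearrangements}
Let $X$ be the circle or the line. Write $|E|$ for Lebesgue measure, and $E^*$ for the closed interval of length $|E|$ centered at $0$. For a finite measure $\mu=\mu_s+p\,dx$ on $X$, with singular part $\mu_s$, the \emph{mass above the level} $c>0$ is
\[
 I_\mu(c)=\sup_E\big(\mu(E)-c|E|\big)=\mu_s(X)+\int_X(p-c)_+\,dx .
\]
We put $\Imin(c)=(1-2\pi c)_+$ on the circle and $\Imin(c)=0$ on the line. If $\mu_s=0$ and $\varphi$ is convex with $\varphi(0)=\varphi'(0)=0$, then
\begin{equation}\label{eq:phi}
 \int_X\varphi(p)\,dx=\int_0^\infty I_\mu(c)\,d\varphi'(c).
\end{equation}
For a probability measure on $X$ we have $1-I_\mu(c)=\int\min(p,c)\,dx$, so that
\begin{equation}\label{eq:length}
 |\{p>0\}|=\lim_{c\downarrow0}\frac{1-I_\mu(c)}c .
\end{equation}

A measure is \emph{symmetric unimodal} if, apart from a possible atom at the origin, it has an even density which is non-increasing in $|x|$. The rearrangement $\mu^*$ has the atom $\mu_s(X)$ at the origin, and its density is the symmetric decreasing rearrangement of $p$. Thus $I_{\mu^*}=I_\mu$. We write $\mu\prec\mu'$ if $I_\mu\le I_{\mu'}$. If $\mu'$ is symmetric unimodal, this implies
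\[
 \mu(E)\le\inf_{c>0}\big(I_{\mu'}(c)+c|E|\big)=\mu'(E^*).
\]

We shall use the Riesz inequality in the following form. Let $K$ be positive, integrable, even and strictly decreasing in $|x|$, and let $0<|A|,|E|<|X|$. Then
\begin{equation}\label{eq:classical}
 \int_E\int_AK(x-s)\,ds\,dx\le\int_{E^*}\int_{A^*}K(x-s)\,ds\,dx,
\end{equation}
with equality only if $A$ and $E$ are concentric intervals up to null sets. See \cite[Theorems 3.7 and 3.9]{LL} for the line and \cite{BT,BH} for the circle.

\begin{lemma}\label{lem:riesz}
Let $\mu$ be a probability measure on $X$ and $y>0$. Then $I_{P_y*\mu}(c)\le I_{P_y*\mu^*}(c)$. If $\mu$ is not a translate of $\mu^*$, the inequality is strict whenever its right side exceeds $\Imin(c)$.
\end{lemma}
\begin{proof}
Let $E=\{P_y*\mu>c\}$. If $|E|$ is $0$ or $|X|$, the left side is $\Imin(c)$ and there is nothing to prove. Otherwise apply \eqref{eq:classical} to the sets $A=\{p>r\}$ and integrate in $r$. Also integrate against $d\mu_s(s)$ the inequality $\int_EP_y(x-s)\,dx\le\int_{E^*}P_y\,dx$, which is strict unless $E$ is an interval centered at $s$. We obtain $\int_EP_y*\mu\le\int_{E^*}P_y*\mu^*$. Equality forces the sets $\{p>r\}$ and the measure $\mu_s$ to be centered at one point, so that $\mu$ is a translate of $\mu^*$.
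\end{proof}

We now symmetrize a process. Let $f$ be the density of the absolutely continuous part of $\Pi$ in \eqref{eq:D}, and let $A_r=\{f\le r\}\subset\R$. Set
\[
 f^\#=\int_0^\infty(1-\mathbf 1_{A_r^*})\,dr,
\]
where $A_r^*=\R$ if $|A_r|=\infty$. This function is even and non-decreasing in $|\beta|$, and $\int f^\#/(1+\beta^2)\le\int f/(1+\beta^2)<\infty$. It vanishes on $(-\frac12,\frac12)$ if $f$ does. Define $D^\#$ by \eqref{eq:D}, with the same $\alpha$ and with $f^\#d\beta$ in place of $\Pi$. We denote by $(\nu_t^\#)$ the corresponding process with $\gamma=0$.

\begin{lemma}\label{lem:D}
The function $D^\#(b+ia)$ is even and non-decreasing in $|b|$, and
\begin{equation}\label{eq:Dsharp}
 \int_ED(b+ia)\,db\ge\int_{E^*}D^\#(b+ia)\,db
\end{equation}
for all bounded Borel sets $E\subset\R$. Moreover, the following are equivalent.
\begin{enumerate}[$(1)$]
 \item $D(b+ia)$ is even and non-decreasing in $|b|$ for all small $a>0$.
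 \item $D=D^\#$.
 \item $\tau$ is symmetric unimodal and, in the case of $\R^+$, $\kappa=\kappa'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Poisson integral of $\mathbf 1_{A_r^*}$ is even and non-increasing in $|b|$, which gives the first assertion. For \eqref{eq:Dsharp}, discard the singular part of $\Pi$, write $f=\int_0^\infty(1-\mathbf 1_{A_r})\,dr$, and apply \eqref{eq:classical} on $\R$ with $K(b)=a/(b^2+a^2)$.

Each of the three conditions says that $\Pi$ has an even density which is non-decreasing in $|\beta|$. This is clear for (2). For (1), use that $D(b+ia)\,db\to\pi\Pi$ vaguely as $a\downarrow0$. For (3), note that $\tau$ has the density $g$ away from the origin exactly when the image of $k'\tau$ has the density $g\circ k^{-1}$, that $k$ is odd, and that $|k(s)|$ decreases in $|s|$.
\end{proof}

\section{The unit circle case}
For $w\in\HH$ and $y\ge0$ define
\[
 N_\mu^y(w)=\sum_{W_\mu(\zeta)=w}(\Im\zeta-y)_+,\qquad N_\mu=N_\mu^0,
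\]
and let $n_\mu(w)$ be the number of solutions $\zeta\in S$ of $W_\mu(\zeta)=w$. Solutions are counted with multiplicity. This matters for at most countably many $w$, so it does not affect integrals along lines. We agree that $P_0*\mu=\mu$.

\begin{lemma}\label{lem:count}
Let $\mu$ be a probability measure on $\T$.
\begin{enumerate}[$(1)$]
 \item $N_\mu\le h$.
 \item For $y>0$, the function $N_\mu^y$ is continuous on $\HH$ and vanishes outside a compact subset of $\Cp$. The function $N^y_\mu(w)+\log|w-i/2|$ is subharmonic in $\Cp$.
 \item For $y\ge0$ and $c>0$,
 \begin{equation}\label{eq:count}
  I_{P_y*\mu}(c)=\Imin(c)+\frac1\pi\int_\R N_\mu^y(b+i\pi c)\,db .
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Everything is trivial for the Haar measure, where $W_\mu\equiv i/2$, so we exclude it. Part (1) is Littlewood's inequality for the self-map $\eta_\mu$ of $\D$, which fixes $0$. Part (2) follows from Rouch\'e's theorem and from Jensen's formula
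\[
 N^y_\mu(w)+\log|w-i/2|=\frac1{2\pi}\int_X\log|W_\mu(x+iy)-w|\,dx .
\]

For (3), put $a=\pi c$ and $U=\Im W_\mu$. The Laplacian of the subharmonic function $(U-a)_+$ is the measure $|W_\mu'(\zeta)|\,|d\zeta|$ on the level set $\{U=a\}$. On this set $|W'_\mu|\,|d\zeta|=|d\,\Re W_\mu|$, so the integral of a Borel function $F\ge0$ against this measure is
\[
 \int_\R\sum_{W_\mu(\zeta)=b+ia}F(\zeta)\,db .
\]
Consequently the function
\[
 J(y)=\int_X(U(x+iy)-a)_+\,dx=\pi I_{P_y*\mu}(c)
\]
is convex, and $J''$ is the image of that measure under $\zeta\mapsto\Im\zeta$. As $y\to\infty$ we have $J(y)\to\pi\Imin(c)$, and hence $J'(y)\to0$. Two integrations give $J(y)-\pi\Imin(c)=\int(y'-y)_+\,J''(dy')$, which is \eqref{eq:count} for $y>0$.

Finally let $y\downarrow0$. Jensen's inequality gives $I_{P_y*\mu}(c)\le I_\mu(c)$. On the other hand, $I_\mu(c)$ is the supremum of $\int\phi\,d\mu-c\int\phi\,dx$ over continuous, compactly supported $\phi$ with $0\le\phi\le1$, so it is lower semicontinuous in $\mu$. Thus $I_{P_y*\mu}(c)\to I_\mu(c)$, while $N^y_\mu\uparrow N_\mu$.
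\end{proof}

The next statement describes the range of the pair of subordination functions. It is a reformulation of their fixed point property \cite{BB07}.

\begin{prop}\label{prop:bij}
Let $w\in\HH$. The map $(\zeta_1,\zeta_2)\mapsto\zeta_1+\zeta_2-k^{-1}(w)$ is a bijection from
\[
 \{(\zeta_1,\zeta_2)\in S^2:\ W_\mu(\zeta_1)=W_\nu(\zeta_2)=w,\ \ \Im\zeta_1+\Im\zeta_2>h(w)\}
\]
onto $\{\zeta\in S:W_{\mu\boxtimes\nu}(\zeta)=w\}$.
\end{prop}
\begin{proof}
We work in the disc, where $k^{-1}(w)$ becomes a point $z_0\neq0$. If $\eta_{\mu\boxtimes\nu}(z)=z_0$, then by Theorem \ref{thm:subT} the points $z_j=\omega_j(z)$ satisfy $\eta_\mu(z_1)=\eta_\nu(z_2)=z_0$ and $z_1z_2=zz_0$. So the map is onto.

Conversely, suppose that $\eta_\mu(z_1)=\eta_\nu(z_2)=z_0$ and $z=z_1z_2/z_0\in\D$. Then $z_2=zq_\mu(z_1)$ and $z_1=zq_\nu(z_2)$. The map $z'\mapsto zq_\nu(zq_\mu(z'))$ sends $\D$ into a compact subset of $\D$, so it has only one fixed point. Hence $z_1=\omega_1(z)$ and $z_2=\omega_2(z)$. This shows both that $\eta_{\mu\boxtimes\nu}(z)=z_0$ and that $z$ determines the pair.
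\end{proof}

For $\nu=\lambda_t$, the condition on $\zeta_1$ becomes $\Im\zeta_1>t\,\Im W_\mu(\zeta_1)$, by \eqref{eq:levy}. This is the region above the graph of the function $y_t$ in \eqref{eq:zhong}, as in \cite[Theorem 3.2]{Z}. We can now state the main formula.

\begin{thm}\label{thm:pair}
Let $\mu,\nu$ be arbitrary probability measures on $\T$, let $c>0$, and write $w=b+i\pi c$. Then
\begin{equation}\label{eq:pair}
 I_{\mu\boxtimes\nu}(c)=\Imin(c)+\frac1\pi\int_\R\ \sum_{\substack{W_\mu(\zeta_1)=w\\ W_\nu(\zeta_2)=w}}\big(\Im\zeta_1+\Im\zeta_2-h(w)\big)_+\,db .
\end{equation}
For a process $(\nu_t)$ this reduces to
\begin{equation}\label{eq:process}
 I_{\mu\boxtimes\nu_t}(c)=\Imin(c)+\frac1\pi\int_\R\ \sum_{W_\mu(\zeta)=w}\big(\Im\zeta-tD(w)\big)_+\,db ,
\end{equation}
and for Brownian motion to
\begin{equation}\label{eq:brown}
 I_{\mu\boxtimes\lambda_t}(c)=I_{P_{\pi tc}*\mu}(c).
\end{equation}
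\end{thm}
\begin{proof}
By Proposition \ref{prop:bij}, the sum in \eqref{eq:pair} equals $N_{\mu\boxtimes\nu}(w)$ for all but countably many $w$. So \eqref{eq:pair} is \eqref{eq:count} with $y=0$.

Let $\nu=\nu_t$. If $h(w)>tD(w)$, then by \eqref{eq:levy} there is one $\zeta_2$, and $\Im\zeta_2-h(w)=-tD(w)$. If $h(w)\le tD(w)$, there is no $\zeta_2$, and the sum in \eqref{eq:process} also vanishes because $N_\mu\le h$. This proves \eqref{eq:process}.

For $\lambda_t$, the function $tD$ has the constant value $\pi tc$ on the line of integration. Thus \eqref{eq:brown} follows from \eqref{eq:count} with $y=\pi tc$.
\end{proof}

\begin{cor}\label{cor:time}
Let $(\nu_t)$ be any process and $\mu$ any probability measure on $\T$. For each $c>0$, the function $t\mapsto I_{\mu\boxtimes\nu_t}(c)$ is convex and non-increasing on $[0,\infty)$, and
\begin{equation}\label{eq:deriv}
 \frac{d}{dt}\Big|_{t=0+}I_{\mu\boxtimes\nu_t}(c)=-\frac1\pi\int_\R n_\mu(b+i\pi c)\,D(b+i\pi c)\,db .
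\end{equation}
If $p_t$ is the density of the absolutely continuous part of $\mu\boxtimes\nu_t$, then $|\{p_t>0\}|$ is a concave non-decreasing function of $t$.
\end{cor}
\begin{proof}
Every term in \eqref{eq:process} is convex and non-increasing in $t$. Formula \eqref{eq:deriv} follows by monotone convergence, since $\min(\Im\zeta/t,D)\uparrow D$ as $t\downarrow0$. The last assertion follows from \eqref{eq:length}.
\end{proof}

\begin{cor}\label{cor:brown}
Let $p_t$ be the density of $\mu\boxtimes\lambda_t$, where $t>0$.
\begin{enumerate}[$(1)$]
 \item For $\varphi$ as in \eqref{eq:phi}, the integral $\int\varphi(p_t)\,dx$ is convex in $t$ and convex in $\mu$.
 \item The measures $\mu\boxtimes\lambda_t$ and $P_{t/2}*\mu$ are at the same total variation distance from the Haar measure.
 \item We have
 \[
  |\{p_t>0\}|=\int_X\min\Big(1,\ t\int_X\frac{d\mu(s)}{4\sin^2\frac{x-s}2}\Big)\,dx .
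 \]
\end{enumerate}
\end{cor}
\begin{proof}
The measure $\mu\boxtimes\lambda_t$ is absolutely continuous \cite{Z}. Part (1) follows from \eqref{eq:phi}, Corollary \ref{cor:time} and \eqref{eq:brown}. Part (2) is \eqref{eq:brown} for $c=1/2\pi$. For (3), write
\[
 \frac{1-I_{\mu\boxtimes\lambda_t}(c)}c=\int_X\min\big(1,\ c^{-1}P_{\pi tc}*\mu\big)\,dx
\]
and let $c\downarrow0$, using \eqref{eq:length} and the formula for $P_y$.
\end{proof}

We turn to rearrangements. The univalence in the next lemma is classical.

\begin{lemma}\label{lem:sym}
Let $\mu$ be symmetric unimodal and different from the Haar measure. Then $W_\mu$, as a function on $\D$, is injective. For $y>0$, the function $v=N^y_\mu$ is even and non-increasing in $|b|$, and $v+\log|w-i/2|$ is harmonic in the open set $\Omega=\{v>0\}\cup\{i/2\}$.
\end{lemma}
\begin{proof}
Write $W=W_\mu$ and $S^+=\{x+iy\in S:0<x<\pi\}$. A convolution of symmetric unimodal measures is symmetric unimodal, so $\Im W'\le0$ in $S^+$. The inequality is strict by the maximum principle. Since $S^+$ is convex, $W$ is injective on $S^+$.

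Moreover $\partial_y\Re W=-\Im W'>0$ in $S^+$, and $\Re W\to0$ as $y\to\infty$. Hence $\Re W<0$ in $S^+$. By the symmetry $W(-\bar\zeta)=-\overline{W(\zeta)}$, a value taken twice, counting multiplicity, must lie on the imaginary axis. The set of such values is open, so it is empty.

It follows that $v=\Im W^{-1}-y$ where $v>0$, which gives the harmonicity. At such points with $b<0$ we have $\partial_bv=\Im(1/W')>0$. Since $v$ is continuous, nonnegative and even in $b$, it is non-increasing in $|b|$.
\end{proof}

The following lemma is a version of Baernstein's comparison of star functions \cite{Ba74,Ba78}. We give the proof, because we need the strict inequality and also the analogue for the strip.

\begin{lemma}\label{lem:star}
Let $y>0$, $u=N^y_\mu$ and $v=N^y_{\mu^*}$. For $a>0$ and $|E|=2\ell$,
\[
 \int_Eu(b+ia)\,db\le\int_{-\ell}^\ell v(b+ia)\,db .
\]
The inequality is strict if $\mu$ is not a rotation of $\mu^*$, $\ell>0$, and $v(\cdot+ia)\not\equiv0$.
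\end{lemma}
\begin{proof}
If $\mu$ is a rotation of $\mu^*$, then $u=v$ and Lemma \ref{lem:sym} applies. Assume that it is not. Let $u^\star(\ell+ia)$ be the supremum of the left side over $E$, let $v^\star(\ell+ia)$ be the right side, and put $d=u^\star-v^\star$. By Lemma \ref{lem:count}, $d$ is continuous for $\ell\ge0$ and $a>0$. It vanishes for $\ell=0$.

Let $\Omega$ be as in Lemma \ref{lem:sym}. If $\ell>0$ and $\ell+ia\notin\Omega$, then \eqref{eq:count} and Lemma \ref{lem:riesz} give
\begin{equation}\label{eq:outside}
 u^\star(\ell+ia)\le\int_\R u(b+ia)\,db\le\int_\R v(b+ia)\,db=v^\star(\ell+ia).
\end{equation}
The middle inequality is strict if $v(\cdot+ia)\not\equiv0$.

We claim that $d$ is subharmonic in $\Omega^+=\Omega\cap\{\ell>0\}$. Fix $\ell+ia\in\Omega^+$. The supremum $u^\star(\ell+ia)$ is attained on a bounded set $E$ lying between $\{u>r_0\}$ and $\{u\ge r_0\}$ for some $r_0$, and we can choose $E$ to contain an interval. This is clear if $\{u>r_0\}$ is not empty. Otherwise $\{u=r_0\}$ has positive measure. It then contains an interval, because $u(\cdot+ia)$ is real analytic near every point outside a countable set.

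For small $\rho>0$, every progression $b+2\rho\mathbb Z$ meets $E$ and has a last point in $E$. Hence $|E\setminus(E-2\rho)|\ge2\rho$, that is, $|(E+\rho)\cap(E-\rho)|\le2\ell-2\rho$. We can therefore write $\mathbf 1_{E+\rho}+\mathbf 1_{E-\rho}=\mathbf 1_A+\mathbf 1_B$ with $|A|=2\ell+2\rho$ and $|B|=2\ell-2\rho$. So for all $a'>0$,
\begin{equation}\label{eq:shift}
 \int_E\big[u(b+\rho+ia')+u(b-\rho+ia')\big]db\le u^\star(\ell+\rho+ia')+u^\star(\ell-\rho+ia').
\end{equation}
Let $M_r$ denote the mean over a circle of small radius $r$. Lemma \ref{lem:count}(2) gives
\begin{equation}\label{eq:mean}
 u(w)\le M_ru(w)+\log^+\frac r{|w-i/2|}.
\end{equation}
Integrate this over $E+ia$, pair the points of each circle that have the same height, and use \eqref{eq:shift}. We get
\[
 u^\star(\ell+ia)\le M_ru^\star(\ell+ia)+\int_\R\log^+\frac r{|b+ia-i/2|}\,db .
\]
For $v$ and $E=[-\ell,\ell]$ all these steps are equalities when $r$ is small, since the segment $[-\ell,\ell]+ia$ lies in $\Omega$. Subtracting, we obtain $d\le M_rd$ at $\ell+ia$, which proves the claim.

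The set $\Omega^+$ is relatively compact in $\Cp$, and $d\le0$ on its boundary. Hence $d\le0$ everywhere. If $d$ vanished at a point of $\Omega^+$, it would vanish on the whole component. It would then vanish at the right end of the horizontal segment of $\Omega^+$ through that point, where \eqref{eq:outside} is strict. This is impossible.
\end{proof}

\begin{thm}\label{thm:rearr}
For every process $(\nu_t)$, every probability measure $\mu$ on $\T$ and every $t>0$,
\[
 \mu\boxtimes\nu_t\prec\mu^*\boxtimes\nu_t^\# .
\]
If $D^\#\not\equiv0$ and $\mu$ is not a rotation of $\mu^*$, then $I_{\mu\boxtimes\nu_t}(c)<I_{\mu^*\boxtimes\nu_t^\#}(c)$ whenever the right side exceeds $\Imin(c)$.
\end{thm}
\begin{proof}
If $D^\#\equiv0$, then $\nu^\#_t$ is a point mass, and Corollary \ref{cor:time} gives $\mu\boxtimes\nu_t\prec\mu\prec\mu^*$. Otherwise fix $c$ and put $y=tD^\#(i\pi c)>0$. All functions below are evaluated at $b+i\pi c$. By Lemma \ref{lem:D}, both $tD$ and $tD^\#$ are at least $y$ on this line.

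Let $u,v$ be as in Lemma \ref{lem:star}. For nonnegative numbers $r_j$ and $s$ we have $\sum(r_j-s)_+\le(\sum r_j-s)_+$. So the sum in \eqref{eq:process} is at most $(u+y-tD)_+$. By Lemma \ref{lem:sym}, the corresponding sum for $\mu^*\boxtimes\nu^\#_t$ equals $(v+y-tD^\#)_+$.

The set $E=\{b:u+y>tD\}$ is bounded; let $|E|=2\ell$. Lemma \ref{lem:star} and \eqref{eq:Dsharp} give
\[
 \int_E(u+y-tD)\,db\le\int_{-\ell}^\ell(v+y-tD^\#)\,db\le\int_\R(v+y-tD^\#)_+\,db ,
\]
which is the required inequality. Suppose that the last integral is positive and that $\mu$ is not a rotation of $\mu^*$. Then either $\ell=0$ and the first integral vanishes, or the first inequality is strict by Lemma \ref{lem:star}.
\end{proof}

\begin{cor}\label{cor:riesz}
The inequalities \eqref{eq:riesz} hold. For $1<q<\infty$, the density of $\mu\boxtimes\lambda_t$ has a strictly smaller $L^q$ norm than that of $\mu^*\boxtimes\lambda_t$, unless $\mu$ is a rotation of $\mu^*$.
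\end{cor}
\begin{proof}
Here $D=D^\#$, so $\mu\boxtimes\lambda_t\prec\mu^*\boxtimes\lambda_t$. Also $\mu^*\boxtimes\lambda_t\prec\lambda_t$, by \eqref{eq:brown} and Jensen's inequality. The measures $\mu^*\boxtimes\lambda_t$ and $\lambda_t$ are symmetric unimodal \cite[Theorem 1.1]{HU}, so \eqref{eq:riesz} follows. If $\mu\neq\mu^*$, then $\mu^*\boxtimes\lambda_t$ has a nonzero first moment, so its mass above the level $c$ exceeds $\Imin(c)$ for $c$ near $1/2\pi$. Now use the strict inequality and \eqref{eq:phi}.
\end{proof}

To prove converse statements we need initial distributions for which $n_\mu$, on a given line, is nearly the indicator of a prescribed interval. Fix $0<c<1/4\pi$ and $\ell>0$.

Consider the even, compactly supported Lipschitz functions $\phi:\R\to[0,2c]$ which are non-increasing on $[0,\infty)$ and take the value $c$ exactly at $\pm1$. They form a convex set. On this set the linear functional
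\[
 \mathrm{p.v.}\int_\R\frac{\phi(s)}{1-s}\,ds=\int_0^\infty\log\Big|\frac{1+r}{1-r}\Big|\,|\phi'(r)|\,dr
\]
is arbitrarily large when $\phi'$ concentrates near $1$, and arbitrarily small when $\phi'$ concentrates near $0$ and $\infty$. We may therefore fix $\phi$ for which it equals $\ell$.

Let $\mathcal G$ be the convex set of Lipschitz probability densities on $X$ which vanish near $\pi$. For $g\in\mathcal G$ and small $\eps>0$, let $\mu_{g,\eps}$ be the probability measure with density
\[
 2c-\phi\Big(\frac{x-\pi}\eps\Big)+\Big(1-4\pi c+\eps\int_\R\phi\Big)g(x),\qquad0\le x\le2\pi .
\]
The affine functional $\beta(g)=(1-4\pi c)\int k(\pi-s)g(s)\,ds$ takes all real values on $\mathcal G$, and $\beta(g^*)=0$.

\begin{lemma}\label{lem:test}
For small $\eps$, we have $\mu_{g,\eps}^*=\mu_{g^*,\eps}$, and $I_{\mu_{g,\eps}}(c)$ does not depend on $g$. Moreover, for every process,
\[
 \lim_{\eps\downarrow0}\ \frac d{dt}\Big|_{t=0+}I_{\mu_{g,\eps}\boxtimes\nu_t}(c)=-\frac1\pi\Lambda(\beta(g)),\qquad
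 \Lambda(\beta)=\int_{\beta-\ell}^{\beta+\ell}D(b+i\pi c)\,db .
\]
\end{lemma}
\begin{proof}
The first two assertions hold as soon as the supports of $g$ and $g^*$ are disjoint from that of $\phi((x-\pi)/\eps)$.

The density is Lipschitz, so $W=W_{\mu_{g,\eps}}$ is continuous on $\overline\D$. The boundary curve $W(x)$ meets the line $\Im w=\pi c$ only for $x=\pi\pm\eps$, and its two remaining arcs lie on opposite sides of that line. By the argument principle, $n_{\mu_{g,\eps}}(b+i\pi c)$ is almost everywhere the indicator of the interval with end points $\Re W(\pi\pm\eps)$. Since $k(s)=-1/s+O(s)$ near $0$, these end points tend to $\beta(g)\pm\ell$. Now apply \eqref{eq:deriv}.
\end{proof}

\begin{thm}\label{thm:class}
Let $(\nu_t)$ be a process on $\T$.
\begin{enumerate}[$(1)$]
 \item We have $\mu\boxtimes\nu_t\prec\mu^*\boxtimes\nu_t$ for all $\mu$ and all $t>0$ if and only if $\tau$ is symmetric unimodal.
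 \item The map $\mu\mapsto I_{\mu\boxtimes\nu_t}(c)$ is convex for all $t,c>0$ if and only if $\tau$ is a nonnegative combination of the point mass at $1\in\T$ and the Haar measure.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $\tau$ is symmetric unimodal, then $D=D^\#$ by Lemma \ref{lem:D}. So $\nu_t$ is a rotation of $\nu_t^\#$, and Theorem \ref{thm:rearr} applies.

Conversely, apply the inequality at the level $c$ to $\mu_{g,\eps}$. The two sides agree at $t=0$, so their derivatives there are ordered. Lemma \ref{lem:test} gives $\Lambda(\beta)\ge\Lambda(0)$ for all $\beta$. Write $D_c(b)=D(b+i\pi c)$. From $\Lambda'(0)=0$ we get $D_c(\ell)=D_c(-\ell)$ for every $\ell>0$. From $\Lambda''(0)\ge0$ we then get $D_c'(\ell)\ge0$. This holds for all $c<1/4\pi$, and Lemma \ref{lem:D} shows that $\tau$ is symmetric unimodal.

(2) The stated measures $\tau$ are those for which $D$ is an affine function of $a$ alone. For them, \eqref{eq:process} and \eqref{eq:count} give $I_{\mu\boxtimes\nu_t}(c)=I_{P_y*\mu}(c)$ with $y=tD(i\pi c)$, which is convex in $\mu$.

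Conversely, $\mu_{g,\eps}$ is affine in $g$, and $I_{\mu_{g,\eps}}(c)$ does not depend on $g$. Convexity and Lemma \ref{lem:test} thus imply that $\Lambda$ is concave on $\R$. Being nonnegative, it is constant. Since $\ell$ is arbitrary, $D_c$ is constant for each $c<1/4\pi$. The harmonic function $D$ therefore does not depend on $b$, and so it is affine in $a$.
\end{proof}

\begin{example}
Let $\mu$ be the point mass at $1$. With $r=e^{-t/2}$, we have $P_{t/2}(x)>1/2\pi$ exactly when $\cos x>r$. Integrating over this arc and using Corollary \ref{cor:brown}(2), we find
\[
 \sup_E\Big(\lambda_t(E)-\frac{|E|}{2\pi}\Big)=\frac2\pi\arcsin e^{-t/2}.
\]
For $t\le4$ and $x_0=\arccos(1-t/2)$, Corollary \ref{cor:brown}(3) gives the length $2x_0+2\sin x_0$, in agreement with Biane's description of the support of $\lambda_t$ \cite{BiJFA}.
\end{example}

\section{The positive half line case}
We now use the notation of Section 2.2, and define $N^y_\mu$, $N_\mu$ and $n_\mu$ as in Section 3. The quantity $I_\mu$ refers to the restriction of $\mu$ to $(0,+\infty)$, viewed as a measure on $X=\R$. Thus all densities and lengths are taken in the logarithmic variable. Let $T=\R+i\pi$ be the upper edge of $S$.

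\begin{lemma}\label{lem:countR}
We have $N_\mu\le h$. For $y>0$, the function $N^y_\mu$ is continuous and subharmonic in $\Cp$, and it vanishes outside a bounded set. Formula \eqref{eq:count} holds with $\Imin=0$.
\end{lemma}
\begin{proof}
Let $G$ be the Green function of $S$, and let $\zeta_1,\dots,\zeta_n$ be finitely many of the solutions of $W_\mu(\zeta)=w$. Lindel\"of's principle gives
\[
 \sum_jG(\zeta,\zeta_j)\le G(\theta_\mu(\zeta),k^{-1}(w)).
\]
The function $\eta_\mu$ is analytic, negative and increasing on $(-\infty,0)$. So $\theta_\mu$ is analytic on $T$ and maps $T$ injectively into $T$. Both sides of the inequality vanish on $T$. Compare their normal derivatives and integrate over $T$. Since the harmonic measure of $T$ seen from $\zeta$ is $\Im\zeta/\pi$, we obtain $\sum_j\Im\zeta_j\le h(w)$.

On the strip $y\le\Im\zeta\le\pi$, the function $W_\mu$ is bounded. Its imaginary part vanishes on $T$ and tends to $0$ uniformly as $|\Re\zeta|\to\infty$. Hence, when $w$ ranges over a compact subset of $\Cp$, the solutions with $\Im\zeta\ge y$ stay in a compact subset of $S$. By Rouch\'e's theorem $N^y_\mu$ is continuous. Off a discrete set it is locally a finite sum of subharmonic functions $(\Im\zeta_j(w)-y)_+$, so it is subharmonic.

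The same observation shows that the proof of \eqref{eq:count} applies, with $J(y)=0$ for $y$ near $\pi$.
\end{proof}

\begin{prop}\label{prop:bijR}
Proposition \ref{prop:bij} holds for measures on $\R^+$.
\end{prop}
\begin{proof}
The map is onto by Theorem \ref{thm:subR}. Given a pair $(\zeta_1,\zeta_2)$ in its domain, put $\zeta=\zeta_1+\zeta_2-k^{-1}(w)$. Then $0<\Im\zeta\le\Im\zeta_1$, so $\zeta\in S$. Define
\[
 F_\mu(\zeta')=\zeta+\theta_\mu(\zeta')-\zeta',
\]
and define $F_\nu$ likewise. Both $(\zeta_1,\zeta_2)$ and $(\omega_1(\zeta),\omega_2(\zeta))$ solve the system $\zeta_2=F_\mu(\zeta_1)$, $\zeta_1=F_\nu(\zeta_2)$. It suffices to show that this system has only one solution.

This is clear if $\mu$ or $\nu$ is a point mass, since then one of the two maps is constant. Otherwise $0<\Im(\theta_\mu(\zeta')-\zeta')<\pi-\Im\zeta'$, and the same holds for $\nu$. So all solutions lie in the strip $S'=\{\zeta':\Im\zeta<\Im\zeta'<\pi\}$. Moreover $F_\mu$ and $F_\nu$ map $S'$, together with its lower edge, into $S'$. They are therefore not automorphisms of $S'$, and they strictly decrease its hyperbolic distance. Hence $F_\nu\circ F_\mu$ has at most one fixed point.
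\end{proof}

\begin{thm}\label{thm:pairR}
Formulas \eqref{eq:pair} and \eqref{eq:process} hold on $\R^+$ with $\Imin=0$. In particular,
\[
 I_{\mu\boxtimes\sigma_t}(c)=\int_\R(P_{\pi tc}*\mu-c)_+\,dx,\qquad t,c>0 .
\]
\end{thm}
\begin{proof}
Repeat the proof of Theorem \ref{thm:pair}, using Lemma \ref{lem:countR} and Proposition \ref{prop:bijR}.
\end{proof}

From now on $\mu$ has no atom at $\xi=0$. The same is then true of $\mu\boxtimes\nu_t$, because a product of injective operators is injective and $\nu_t$ has no such atom \cite[Section 2]{BWZ}.

\begin{cor}\label{cor:timeR}
Corollary \ref{cor:time} holds on $\R^+$, where the length may be infinite. For the density $p_t$ of $\mu\boxtimes\sigma_t$,
\[
 |\{p_t>0\}|=t+\int_\R\min\Big(1,\ t\int_\R\frac{d\mu(s)}{4\sinh^2\frac{x-s}2}\Big)\,dx .
\]
\end{cor}
\begin{proof}
The first assertion is proved as before. For $c<1/t$ the kernel $P_{\pi tc}$ has mass $1-tc$, so
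\[
 1-I_{\mu\boxtimes\sigma_t}(c)=tc+\int_\R\min(c,P_{\pi tc}*\mu)\,dx .
\]
Divide by $c$ and use \eqref{eq:length}, noting that $P_y/y$ increases as $y\downarrow0$.
\end{proof}

\begin{thm}\label{thm:rearrR}
Let $(\nu_t)$ be a process on $\R^+$, and let $\mu$ range over the probability measures on $(0,+\infty)$.
\begin{enumerate}[$(1)$]
 \item Theorem \ref{thm:rearr} holds, with dilations in place of rotations.
 \item We have $\mu\boxtimes\nu_t\prec\mu^*\boxtimes\nu_t$ for all $\mu$ and all $t>0$ if and only if $\kappa=\kappa'=0$ and $\tau$ is symmetric unimodal.
 \item The map $\mu\mapsto I_{\mu\boxtimes\nu_t}(c)$ is convex for all $t,c>0$ if and only if $\nu_t$ is a dilation of $\sigma_{\alpha t}$ for some $\alpha\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
We establish the analogues of Lemmas \ref{lem:sym}, \ref{lem:star} and \ref{lem:test}. There is now no exceptional point $i/2$, so the logarithmic terms are omitted. Only $0<y<\pi$ needs to be considered, since $N^y_\mu=0$ for $y\ge\pi$.

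In Lemma \ref{lem:sym}, take $S^+=\{\zeta\in S:\Re\zeta>0\}$. The limit as $y\to\infty$ is replaced by the value on $T$,
\[
 W_{\mu^*}(x+i\pi)=-\frac12\int_\R\tanh\frac{x-s}2\,d\mu^*(s),
\]
which is negative for $x>0$ by symmetry. The rest of the proof is unchanged. The same formula shows that $W_{\mu^*}$ maps $T$ onto $(-\frac12,\frac12)$ with nonvanishing derivative. Hence $v=N^y_{\mu^*}$ satisfies $v(b+ia)\to\pi-y$ as $a\downarrow0$, for $|b|<\frac12$.

In Lemma \ref{lem:star}, the set $\Omega^+$ is bounded, but its boundary now meets the real axis. We must check that $\limsup d\le0$ there. By Lemma \ref{lem:countR}, we have $u\le(N_\mu-y)_+\le\pi-y$ and
\[
 \int_\R u(b+ia)\,db=\pi I_{P_y*\mu}(a/\pi)\le\pi-y .
\]
Thus $u^\star(\ell+ia)\le(\pi-y)\min(2\ell,1)$. By Fatou's lemma, the lower limit of $v^\star$ at a real point $\ell$ is at least $(\pi-y)\min(2\ell,1)$. So Lemma \ref{lem:star} holds, and (1) follows by the proof of Theorem \ref{thm:rearr}.

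For Lemma \ref{lem:test}, let $c,\ell>0$, and choose $\phi$ as before with $c/2$ in place of $c$. Let $\mathcal G$ consist of the compactly supported Lipschitz probability densities $g\le c/2$ on $\R$ which equal $c/2$ near $0$. Let $\mu_{g,\eps}$ have the density
\[
 g\Big(\frac x{1-\eps\int\phi}\Big)+\phi\Big(\frac x\eps\Big),
\]
and set $\beta(g)=\mathrm{p.v.}\int k(-s)g(s)\,ds$. If $g=c/2$ on $[-\delta,1/c]$ and $g=0$ to the left of $-2\delta$, then $\beta(g)\to+\infty$ as $\delta\downarrow0$. By reflection and convexity, $\beta$ takes all real values on $\mathcal G$. Also $\beta(g^*)=0$.

For small $\eps$ we again have $\mu_{g,\eps}^*=\mu_{g^*,\eps}$, and $I_{\mu_{g,\eps}}(c)$ does not depend on $g$. The function $W_{\mu_{g,\eps}}$ is continuous on the closed strip with its two ends added, and it is real on $T$ and at the ends. Its boundary curve meets the line $\Im w=\pi c$ only for $x=\pm\eps$, at points whose real parts tend to $\beta(g)\mp\ell$. So Lemma \ref{lem:test} holds.

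The proof of Theorem \ref{thm:class} now gives (2). It also shows that convexity in $\mu$ holds exactly when $D$ is an affine function of $a$ alone. Since $D$ tends to $0$ on $(-\frac12,\frac12)$, this means that $D=\alpha a$, which is (3).
\end{proof}

The measure $\mu^*\boxtimes\sigma_t$ is symmetric unimodal in the logarithmic variable \cite{HUW}. Hence \eqref{eq:riesz} holds with $\sigma_t$ in place of $\lambda_t$. Our last example uses the formula for general pairs to show that the theorem of \cite{HUW} does not extend from $\sigma_t$ to all symmetric unimodal factors.

\begin{example}
Let $\nu$ be uniform on $[-L,L]\subset X$. Then
\[
 W_\nu(\zeta)=\frac1{2L}\log\frac{\sinh\frac{\zeta-L}2}{\sinh\frac{\zeta+L}2}
\]
maps $S$ conformally onto the strip $0<a<\pi/2L$. On this strip
\[
 N_\nu(w)=\arg\frac{\sinh L(w-\frac12)}{\sinh L(w+\frac12)},
\]
and Proposition \ref{prop:bijR} gives $N_{\nu\boxtimes\nu}=(2N_\nu-h)_+$.

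Take $w=\frac14+\frac{i\pi}{8L}$ and let $L\to\infty$. Then $N_\nu(w)\to3\pi/4$, so $N_{\nu\boxtimes\nu}(w)>0$. Also $\partial_bN_\nu(w)=O(Le^{-L/2})$, while $-\partial_bh(w)=2ab/|w^2-\frac14|^2$ is of exact order $1/L$. Hence $\partial_bN_{\nu\boxtimes\nu}(w)>0$ for large $L$. By the analogue of Lemma \ref{lem:sym}, with $y\downarrow0$, this cannot happen for a symmetric unimodal measure. So the symmetric measure $\nu\boxtimes\nu$ is not unimodal in the logarithmic variable.
\end{example}

\end{document}
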